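\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\ep{\epsilon}
\def\de{\delta}
\def\la{\lambda}
\def\om{\omega}
\def\na{\nabla}
\def\De{\Delta}
\def\pa{\partial}
\def\var{\varphi}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Clusters of peaks]{Clusters of peaks and the maximal number of peaks for a class of Kirchhoff equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of
\[
-\Big(\ep^2a+\ep b\int_{\R^3}|\na u|^2\Big)\De u+V(x)u=u^p\quad\text{in }\R^3,
\]
where $1<p<5$ and $\ep$ is small. Luo, Peng, Wang and Xiang found solutions with one peak at each of finitely many strict local minima of $V$. We place peaks at any finite collection of isolated critical points with nontrivial critical groups, however degenerate, and we allow any number of peaks at each point that is not a local minimum. For smooth $V$ these conditions are necessary and sufficient for the pattern of peaks to persist under local perturbations of $V$. At nondegenerate critical points they are necessary and sufficient for existence. The construction also applies to critical sets and to $b=0$. Finally, near a local maximum of a continuous potential we obtain $k$ peaks for every $k\le c\ep^{-3/4}$, and we show that this order is optimal when $b>0$.
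\end{abstract}
\maketitle

\section{Introduction and main results}

Let $a>0$, $b\ge0$ and $1<p<5$. This paper deals with the Kirchhoff problem
\begin{equation}\label{K}
-\Big(\ep^2a+\ep b\int_{\R^3}|\na u|^2\Big)\De u+V(x)u=u^p,\qquad u>0,\quad u\in H^1(\R^3),
\end{equation}
for small $\ep>0$. The nonlocal coefficient comes from Kirchhoff's model of a vibrating string. We ask where the peaks of a solution can lie, and how many of them there can be.

For $b=0$, \eqref{K} is the semiclassical Schr\"odinger equation. Solutions with one peak near each of several critical points of $V$ go back to Floer and Weinstein \cite{FW}, Oh \cite{Oh}, Gui \cite{Gui}, and del Pino and Felmer \cite{dPF}. Several peaks may also converge to the same point and form a \emph{cluster}. Kang and Wei \cite{KW} constructed clusters at local maxima and excluded them at nondegenerate local minima; see Byeon and Tanaka \cite{BT} for general nonlinearities. Dancer, Lam and Yan \cite{DLY} studied the effect of the topology of a set of extrema. D'Aprile and Ruiz \cite{DR} obtained clusters at a nondegenerate saddle point. Dancer and Yan \cite{DY} treated saddle points with a prescribed expansion, for a coefficient in front of $u^p$.

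For $b>0$, single peaks at minima were studied in \cite{HZ,FIS,LLPWX}, and Figueiredo, Ikoma and Santos J\'unior \cite{FIS} asked for multi-peak solutions and for concentration at other critical points. Luo, Peng, Wang and Xiang \cite{LPWX} placed one peak at each of $k$ distinct strict local minima near which $V$ is H\"older continuous, and left aside the case in which limit points coincide. General nonlinearities and local uniqueness were then considered in \cite{HS} and \cite{LNX}. Two later works are closest to ours. Deng, Shuai and Zhong \cite{DSZ} placed one peak at each of several critical points $\xi$ at which $V(z)-V(\xi)$ has a leading term $\sum_l\beta_l|z_l-\xi_l|^\alpha$ with all $\beta_l\neq0$. Chen and Hua \cite{CH} extended \cite{DY} to the Kirchhoff equation with $V\equiv1$, and obtained a cluster at one critical point, with a prescribed expansion, of a coefficient in front of $u^p$. In these works the number of peaks is fixed as $\ep\to0$.

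We use the definition of \cite{LPWX}, with the limit points left free and the separation of the peaks made explicit.

\begin{definition}\label{def:peak}
Solutions $u_\ep$ of \eqref{K}, given for all small $\ep$, form a \emph{$k$-peak family} if

(i) $u_\ep$ has local maximum points $x^1_\ep,\dots,x^k_\ep$ which stay in a bounded set, and $|x^i_\ep-x^j_\ep|/\ep\to\infty$ for $i\ne j$;

(ii) for each $\eta>0$ there is $R$ such that $u_\ep\le\eta$ outside $\bigcup_jB_{R\ep}(x_\ep^j)$ for small $\ep$;

(iii) $\|u_\ep\|_\ep^2:=\int_{\R^3}(\ep^2|\na u_\ep|^2+u_\ep^2)=O(\ep^3)$.
\end{definition}

Call a point \emph{regular} if $V$ is $C^1$ near it and $\na V\neq0$ there. If $K$ is compact and $V=c$ on $K$, define its \emph{critical groups} by
\[
C_q(V,K)=\varprojlim_{U}H_{3-q}\big(U,\,U\cap\{V>c\};\Q\big),\qquad 0\le q\le3 .
\]
Thus an element is a family of singular homology classes $\alpha_U$, one for each open neighborhood $U$ of $K$, compatible with inclusions. At an isolated critical point of a smooth function these are, up to isomorphism, the usual critical groups, and $C_0\ne0$ only at a local minimum (see the Appendix). Our assumptions are the following.

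\smallskip
(V1) $V$ is continuous, and $0<V_0<\inf V\le\sup V<V_1$ for some constants $V_0,V_1$.

(V2) $K_1,\dots,K_n$ are disjoint nonempty compact sets with $V=c_i$ on $K_i$. For each $i$, either

\quad(a) $V>c_i$ on $U\setminus K_i$ for some neighborhood $U$ of $K_i$, or

\quad(b) $K_i$ has arbitrarily small open neighborhoods whose boundaries consist of regular points.

(V3) $m_1,\dots,m_n$ are positive integers with sum $k$. For each $i$ there is $q_i$ with $C_{q_i}(V,K_i)\ne0$, and $q_i\ge1$ if $m_i\ge2$.
\smallskip

We call $(K_i,m_i)_{i\le n}$ a \emph{pattern}. We write $K^1,\dots,K^k$ for the list in which $K_i$ occurs $m_i$ times, and we use upper indices in the same way for other objects attached to the $K_i$.

\begin{definition}
A pattern is \emph{stable} if for every small $r>0$ there is $s>0$ with the following property. Let $\widetilde V$ be continuous, with $|\widetilde V-V|\le s$ everywhere and $\widetilde V=V$ outside the $s$-neighborhood of $\bigcup K_i$. Then \eqref{K} with potential $\widetilde V$ has a $k$-peak family with $\dist(x^j_\ep,K^j)<r$ for all $j$.
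\end{definition}

Let $Q_\mu$ be the positive radial $H^1$ solution of $-\De Q+\mu Q=Q^p$. Our first result is the following.

\begin{theorem}\label{thm:exist}
Assume (V1)--(V3). Then \eqref{K} has a $k$-peak family such that $\dist(x^j_\ep,K^j)\to0$ for all $j$ and
\begin{equation}\label{profile}
u_\ep(x)=\sum_{j=1}^kQ_{c^j}\Big(\frac{x-x^j_\ep}{t_0\ep}\Big)+\var_\ep(x),\qquad\|\var_\ep\|_\ep=o(\ep^{3/2}).
\end{equation}
Here $t_0$ is the positive root of $t^2=a+bt\sum_j\int|\na Q_{c^j}|^2$. Moreover, the pattern is stable.
\end{theorem}

In case (a), the orientation of $\R^3$ gives a nonzero element of $C_0(V,K_i)$. So the theorem of \cite{LPWX} is the case in which every $K_i$ is a point of type (a) and every $m_i$ is $1$; H\"older continuity is not needed. By the Morse lemma, a nondegenerate critical point of index $q$ has $C_q\neq0$. No expansion or nondegeneracy is required, however, and the Brouwer degree of $\na V$ may vanish. For example, $c+z_3(z_3^2-z_1^2-z_2^2)$ has $C_1\cong C_2\cong\Q$ and degree zero at the origin, and it carries clusters of every size. To our knowledge, the theorem is new at general degenerate saddle points even for $b=0$.

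For isolated critical points, condition (V3) is sharp.

\begin{theorem}\label{thm:iff}
Assume (V1). Let $\xi_1,\dots,\xi_n$ be distinct isolated critical points of $V$, and let $m_i\ge1$.

(1) Suppose $V$ is $C^\infty$ near these points. The pattern $(\{\xi_i\},m_i)$ is stable if and only if each $\xi_i$ has a nonzero critical group and $m_i=1$ whenever $\xi_i$ is a local minimum.

(2) Suppose $V$ is $C^2$ near these points and they are nondegenerate. A $k$-peak family with $m_i$ of its points tending to $\xi_i$, for every $i$, exists if and only if $m_i=1$ whenever $\xi_i$ is a local minimum.
\end{theorem}

Next we let $k$ depend on $\ep$. Put $\tau=\frac12V_0^{1/(p-1)}$, and call each connected component of $\{u>\tau\}$ a \emph{peak} of $u$. We shall see that the members of a $k$-peak family have exactly $k$ peaks for small $\ep$.

\begin{theorem}\label{thm:number}
Assume (V1), and let $\Lambda$ be a bounded open set. There are constants $c,C>0$, independent of $a,b,\ep,k$, such that the following hold.

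(1) If a solution of \eqref{K} has $k$ peaks contained in $\Lambda$, then $k\ep^3(\sqrt a+bk)^3\le C$.

(2) If $\max_{\bar\Lambda}V>\max_{\pa\Lambda}V$ and $k\ep^3(\sqrt a+bk)^3\le c$, then \eqref{K} has a solution with exactly $k$ peaks, all contained in $\Lambda$.
\end{theorem}

So near a local maximum the largest number of peaks has exact order $\ep^{-3/4}$ if $b>0$, against $\ep^{-3}$ if $b=0$, and there are at least that many solutions, up to a constant factor. The reason for the new exponent is that the nonlocal term widens each of $k$ peaks to size $\ep k$. We do not determine the largest number of peaks near a saddle point.

Let us describe the method and its sources. As in \cite{DSZ}, we regard \eqref{K} as a Schr\"odinger equation with an unknown parameter $\de$. Since we have no continuous branch of solutions in $\de$, we make $\de$ a variable of the reduced functional. The reduction is uniform in $k$, and energies are compared one peak at a time, following the idea of Ao, Wei and Zeng \cite{AWZ} for the Neumann problem. As in \cite{DR}, interactions are cancelled by translating a whole group of peaks. We do this through an exact Pohozaev identity, so that no expansion of $V$ is needed. Homological arguments on products of a neighborhood are due to Dancer and Yan (see \cite{DLY,DY,CH}). Here we use that, in dimension three, a class in $C_q$ with $q\ge1$ has arbitrarily many disjoint representatives; these replace the parallel discs of \cite{DR}.

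Section \ref{sec:form} contains the necessary conditions. The reduction is carried out in Section \ref{sec:red}, and the theorems are proved in Section \ref{sec:proof}. Two topological lemmas are left to the Appendix.

Integrals are over $\R^3$ unless stated otherwise. We write $\|\cdot\|_s$ and $|\cdot|_s$ for the $L^s$ and $\ell^s$ norms, and $\om$ for various functions that tend to $0$ at infinity. Unless $k$ is said to be fixed, $c$, $C$ and $\om$ do not depend on $k$.

\section{The form, number and locations of the peaks}\label{sec:form}

Put $v(y)=u(\de y)$ and $P(y)=V(\de y)$. Then $u$ solves \eqref{K}, with $\de^2$ equal to the coefficient of $-\De u$, if and only if
\begin{equation}\label{S}
-\De v+Pv=v^p,\quad v>0,\qquad\de^2=\ep^2a+\ep b\de\int|\na v|^2 .
\end{equation}

We recall the following facts; see \cite{GNN,Kw} and \cite[Chapter 4]{AM}. Every positive $H^1$ solution of $-\De w+\mu w=w^p$ is a translate of $Q_\mu$. The function $Q_\mu(y)=\mu^{1/(p-1)}Q_1(\sqrt\mu\,y)$ is radially strictly decreasing, and $Q_\mu'/Q_\mu\to-\sqrt\mu$ at infinity. The kernel of $-\De+\mu-pQ_\mu^{p-1}$ in $H^2$ is spanned by the $\pa_lQ_\mu$. By the Pohozaev identity, the energy of $Q_\mu$ is
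\[
e(\mu)=\tfrac13\int|\na Q_\mu|^2=e(1)\,\mu^{\frac{5-p}{2(p-1)}},
\]
which is strictly increasing in $\mu$.

\begin{lemma}\label{lem:apriori}
Let $V_0\le P\le V_1$, and let $v\in H^1$ be a positive solution of $-\De v+Pv=v^p$. Then $v\in H^2$, $v$ vanishes at infinity, $\|v\|_\infty+\|\na v\|_\infty\le C$, and $v\ge2\tau$ at every local maximum point.
\end{lemma}
\begin{proof}
The first two claims follow by the subcritical bootstrap. If $\max v$ were unbounded along a sequence of solutions, rescaling at a maximum point would give a positive solution of $-\De w=w^p$ in $\R^3$. There is none for $1<p<5$ \cite{GS}. The gradient bound then follows from elliptic estimates. Where $v<2\tau$ we have $\De v>0$, so $v$ has no local maximum there.
\end{proof}

\begin{proposition}\label{prop:upper}
Part (1) of Theorem \ref{thm:number} holds.
\end{proposition}
\begin{proof}
Each component $D$ of $\{v>\tau\}$ contains a local maximum point. By Lemma \ref{lem:apriori} it contains a ball of fixed radius on which $v\ge3\tau/2$. Comparing volumes gives $k\de^3\le C|\Lambda|$. The Sobolev inequality for $(v-\tau)1_D$ gives $\int_D|\na v|^2\ge c$. Hence \eqref{S} yields $\de\ge\ep\sqrt a$ and $\de\ge c\ep bk$, and the bound follows.
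\end{proof}

We say that a continuous function $P$, points $y_1,\dots,y_k$ and numbers $\mu_1,\dots,\mu_k$ are \emph{$L$-admissible} if $P$ and the $\mu_j$ take values in $[V_0,V_1]$ and
\[
|y_i-y_j|\ge L\quad(i\ne j),\qquad|P-\mu_j|\le1/L\quad\text{on }B_L(y_j).
\]
Fix a radially nonincreasing function $0\not\equiv\zeta\in C_0^\infty(B_1)$, and put
\[
Q_j=Q_{\mu_j}(\cdot-y_j),\qquad W=\sum_jQ_j,\qquad Z_j=\na\zeta(\cdot-y_j).
\]
Let $\sigma=\sqrt{V_0/2}$. For $L\ge4$, counting the points in shells gives
\begin{equation}\label{tail}
\sum_{j:\,|y-y_j|\ge R}e^{-\sigma|y-y_j|/2}\le\om(R)\le C\qquad(y\in\R^3,\ R\ge0).
\end{equation}
In particular $W\le C$, $W-Q_j\le\om(L)$ on $B_{L/2}(y_j)$, and $W\le\om(R)$ outside $\bigcup B_R(y_j)$.

\begin{lemma}\label{lem:lin}
There are $L_0,\rho,C>0$, depending only on $p,V_0,V_1$, with the following property. Let the data be $L$-admissible with $L\ge L_0$, and let $\|f-pW^{p-1}\|_\infty\le\rho$. For $h\in L^2$ and $g_j\in\R^3$, the problem
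\[
-\De\var+P\var-f\var=h+\sum_j\la_j\cdot Z_j,\qquad\int Z_j\var=g_j\quad(1\le j\le k)
\]
has a unique solution $(\var,\la)\in H^2\times\R^{3k}$, and
\[
\|\var\|_\infty+|\la|_\infty\le C(\|h\|_\infty+|g|_\infty),\qquad\|\var\|_{H^2}+|\la|_2\le C(\|h\|_2+|g|_2).
\]
\end{lemma}
\begin{proof}
By a Neumann series it suffices to treat $f=pW^{p-1}$. If the first estimate fails, there is a sequence with $L\to\infty$, $\|\var\|_\infty+|\la|_\infty=1$ and $\|h\|_\infty+|g|_\infty\to0$. Choose any index $j$ for each term of the sequence. Along a subsequence, $(\var(\cdot+y_j),\la_j)$ converges locally uniformly to a bounded solution of
\[
-\De\psi+\mu\psi-pQ_\mu^{p-1}\psi=\nu\cdot\na\zeta,\qquad\int\psi\na\zeta=0 .
\]
Since $Q_\mu^{p-1}\psi$ decays exponentially, $\psi\in H^2$. The matrix $\int\na\zeta\otimes\na Q_\mu$ is a positive multiple of the identity. Testing with $\na Q_\mu$ therefore gives $\nu=0$. Then $\psi$ is a combination of the $\pa_lQ_\mu$, and the constraint gives $\psi=0$.

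Thus $|\la|_\infty\to0$, and $\var\to0$ uniformly on $\bigcup B_R(y_j)$ for each $R$. Hence $\|f\var\|_\infty\to0$. The maximum principle for $-\De+P$ now gives $\|\var\|_\infty\to0$, a contradiction.

The problem is Fredholm of index zero, so it is uniquely solvable. The map $(h,-g)\mapsto(\var,\la)$ is symmetric on $L^2\oplus\ell^2$. Its $L^\infty$ bound gives an $L^1$ bound by duality, and an $L^2$ bound by interpolation. The equation then gives the $H^2$ bound.
\end{proof}

We shall work with the projected equation
\begin{equation}\label{proj}
-\De v+Pv-v_+^p=\sum_j\la_j\cdot Z_j .
\end{equation}

\begin{lemma}\label{lem:shape}
There is $R_0$ such that, for $\rho_0$ small and then $L>2R_0$ large, the following holds. Let the data be $L$-admissible, and let $v\in H^2$ solve \eqref{proj} with $\|v-W\|_\infty\le\rho_0$ and $|\la|_\infty\le1$.

(i) We have $v>0$, $v\ge c$ on $B_1(y_j)$, $v(y_j)\ge7\tau/4$, $v\le\tau/2$ outside $\bigcup B_{R_0}(y_j)$, and
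\begin{equation}\label{decay}
v+|\na v|\le C\sum_je^{-\sigma|y-y_j|}.
\end{equation}

(ii) The symmetric matrices $M_j=\int vD^2\zeta(\cdot-y_j)=-\int Z_j\otimes\na v$ and their inverses are uniformly bounded.

(iii) If $\la=0$, then $v$ has exactly $k$ peaks, one in each $B_{R_0}(y_j)$.
\end{lemma}
\begin{proof}
Choose the constants so that $|v|\le\tau/2$ and $|v|^{p-1}\le V_0/2$ outside $\bigcup B_{R_0}(y_j)$, and $|v-Q_j|\le2\rho_0\le\tau/4$ on $B_{R_0}(y_j)$. For small $\rho_0$ this gives (ii) and the lower bounds in (i). Since $v>0$ on the supports of the $Z_j$, testing with the negative part of $v$ gives $v\ge0$. The strong maximum principle then gives $v>0$. Outside $\bigcup B_{R_0}(y_j)$ we have $-\De v+\sigma^2v\le0$, while the right side of \eqref{decay} is a supersolution. Comparison and interior estimates prove \eqref{decay}.

If $\la=0$, each peak lies in some $B_{R_0}(y_j)$ and contains a point where $v\ge2\tau$. It therefore meets the ball $\{Q_j>3\tau/2\}$. This ball is connected and is contained in $\{v>\tau\}$, which proves (iii).
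\end{proof}

\begin{lemma}\label{lem:poh}
Fix $k$. Consider a sequence of solutions as in Lemma \ref{lem:shape} with $P=V(\de\,\cdot)$ and $\de\to0$. Suppose that $\de y_1$ tends to a regular point $x^*$. Then there are sets of indices $A$ and numbers $\beta\in[c,Ck]$ such that
\[
\de^{-1}\sum_{j\in A}M_j\la_j=\beta\na V(x^*)+o(1).
\]
\end{lemma}
\begin{proof}
One of the $k$ shells $\{2l-1\le\sqrt\de\,|y-y_1|<2l+1\}$, $1\le l\le k$, contains no $y_j$. Let $\chi$ be a cutoff with bounded gradient, equal to $1$ for $|y-y_1|\le2l/\sqrt\de$ and to $0$ for $|y-y_1|\ge2l/\sqrt\de+1$. Let $A=\{j:\chi(y_j)=1\}$. Multiplying \eqref{proj} by $\chi\na v$ and integrating by parts, we get
\[
\sum_{j\in A}M_j\la_j=\frac\de2\int\chi v^2\,(\na V)(\de y)\,dy+O\Big(\int|\na\chi|(|\na v|^2+v^2)\Big).
\]
The last term is $O(e^{-c/\sqrt\de})$ by \eqref{decay}, and $(\na V)(\de y)\to\na V(x^*)$ uniformly on the support of $\chi$. Take $\beta=\frac12\int\chi v^2$.
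\end{proof}

\begin{proposition}\label{prop:form}
Let $u_\ep$ be a $k$-peak family, and let $v,\de$ be as in \eqref{S}. There are points $x_j=\de y_j=x^j_\ep+o(\ep)$ such that, with $\mu_j=V(x_j)$, we have $\|v-W\|_\infty\to0$ and $\int Z_jv=0$. No limit point of $x^j_\ep$ is regular.
\end{proposition}
\begin{proof}
By Definition \ref{def:peak}(iii), $\de$ is comparable to $\ep$ and $v$ is bounded in $H^1$. Pass to a subsequence with $x_\ep^j\to x^*$. By Lemma \ref{lem:apriori}, $v(\cdot+x_\ep^j/\de)$ subconverges in $C^1_{\rm loc}$ to a positive $H^1$ solution of $-\De w+V(x^*)w=w^p$ with $\na w(0)=0$. Hence $w=Q_{V(x^*)}$.

Let $y_j$ maximize $\zeta*v$ on $\bar B_1(x_\ep^j/\de)$. Since $\zeta*w$ is maximal only at $0$, we have $y_j=x^j_\ep/\de+o(1)$, and so $\int Z_jv=0$. Conditions (i) and (ii) of the definition give $\|v-W\|_\infty\to0$. The last claim is Lemma \ref{lem:poh} with $\la=0$.
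\end{proof}

The next result is due to Kang and Wei \cite{KW} for $b=0$. We prove a local version, in which peaks elsewhere are allowed.

\begin{proposition}\label{prop:min}
Let $V$ be $C^2$ near a critical point $\xi$ with $D^2V(\xi)>0$. Along any sequence $\ep\to0$, at most one of the points $x_\ep^j$ of a $k$-peak family tends to $\xi$.
\end{proposition}
\begin{proof}
Use the notation of Proposition \ref{prop:form}. Suppose that $x_1,\dots,x_m\to\xi$ with $m\ge2$, and that the other points have other limits. Multiply $v$ by $\chi(\de y)$, where $\chi$ is a cutoff near $\xi$, and keep only these $m$ terms in $W$. By \eqref{decay} the equation still holds up to an error $O(e^{-c/\de})$ in $L^2$. Put $\mu=V(\xi)$, $\var=v-W$ and
\[
r_{ij}=|y_i-y_j|,\qquad\theta_{ij}=\int Q_j^pQ_i,\qquad\theta=\max_{i\ne j}\theta_{ij},\qquad\gamma=\de\max_j|\na V(x_j)|.
\]
Since $|\na V(x_1)-\na V(x_2)|\ge c\de r_{12}$, we have $\de^2=o(\gamma)$. Taylor's formula then gives $\|(P-\mu_j)Q_j\|_2=O(\gamma)$.

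Let $N_1\ge N_2$ be the two largest values among the $Q_j(y)$. Then $N_2\to0$ uniformly, and
\[
0\le H:=W^p-\sum_jQ_j^p\le CN_1^{p-1}N_2 .
\]
Thus $H^2\le o(1)N_1^pN_2$ and $\|H\|_2^2=o(\theta)$. Also $\int Z_j\var=O(\theta)$. Lemma \ref{lem:lin}, with $f=p\int_0^1(W+s\var)^{p-1}ds$, gives $\|\var\|_2^2=o(\theta+\gamma)$.

Testing the equation with $\na Q_i$ and using $\int Q_i^p\na Q_i=0$, we get
\begin{equation}\label{test}
\int(P-\mu_i)v\na Q_i=\int F(v)\na Q_i+o(\gamma),\qquad F(v)=v^p-Q_i^p-pQ_i^{p-1}(v-Q_i).
\end{equation}
The left side equals $-\frac\de2\|Q_\mu\|_2^2\na V(x_i)+o(\gamma)$. For the right side we use $|\na Q_i|\le CQ_i$ and the pointwise bounds
\begin{gather*}
|F(v)-F(W)|\,Q_i\le p(W^{p-1}-Q_i^{p-1})Q_i|\var|+C\var^2\le pH|\var|+C\var^2,\\
\Big|F(W)-\sum_{j\ne i}Q_j^p\Big|\,Q_i\le C(N_1^{p-1}N_2^2+N_1N_2^p)\le C(N_1N_2)^\beta,
\end{gather*}
where $\beta=\min\{2,\frac{p+1}2\}>1$. The second bound is checked separately in the cases $Q_i=N_1$ and $Q_i\le N_2$. The first bound has integral $o(\theta+\gamma)$. The second has integral $o(\theta)$, because
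\[
\int(Q_iQ_j)^\beta\le e^{-(\beta\sqrt\mu+o(1))r_{ij}},\qquad\theta_{ij}=e^{-(\sqrt\mu+o(1))r_{ij}}.
\]
As $p>1$, the probability measures $Q_j^pQ_i/\theta_{ij}$ are tight around $y_j$. On bounded neighborhoods of $y_j$ we have $\na Q_i/Q_i=\sqrt\mu\,(y_i-y_j)/r_{ij}+o(1)$. So \eqref{test} becomes
\begin{equation}\label{balance}
\frac\de2\|Q_\mu\|_2^2\,\na V(x_i)+\sqrt\mu\sum_{j\ne i}\theta_{ij}\frac{y_i-y_j}{r_{ij}}=o(\theta+\gamma).
\end{equation}
In particular $\gamma=O(\theta)$. Moreover $|\mu_i-\mu_j|\le\gamma r_{ij}$ by convexity of $V$ near $\xi$, and hence
\[
|\theta_{ij}-\theta_{ji}|=|\mu_i-\mu_j|\int Q_iQ_j=o(\theta).
\]

Pass to a subsequence along which $\theta=\theta_{12}$ and each ratio $r_{1j}/r_{12}$ either stays bounded or tends to infinity. Let $A$ be the set of indices of the first kind, including $1$, and let $\bar y$ be the mean of the $y_j$, $j\in A$. Then $\theta_{ij}=o(\theta)$ for $i\in A$ and $j\notin A$. Multiply \eqref{balance} by $(y_i-\bar y)/r_{12}$ and sum over $A$. The terms containing $\na V$ have a nonnegative sum, by convexity. We obtain
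\[
\theta\le\sum_{i,j\in A,\ i<j}\theta_{ij}\frac{r_{ij}}{r_{12}}\le o(\theta),
\]
which is impossible.
\end{proof}

\section{Preliminary estimates}\label{sec:red}

\begin{proposition}\label{prop:red}
If $\rho_0$ is small and then $L$ is large, then for all $L$-admissible data there is a unique $(v,\la)\in H^2\times\R^{3k}$ solving \eqref{proj} with $\|v-W\|_\infty\le\rho_0$ and $\int Z_jv=0$ for all $j$. It satisfies
\[
\|v-W\|_\infty+|\la|_\infty\le\om(L).
\]
\end{proposition}
\begin{proof}
The function $\var=v-W$ must solve the problem of Lemma \ref{lem:lin} with $f=pW^{p-1}$, $g_j=-\int Z_j(W-Q_j)$ and $h=h_0+N(\var)$, where
\[
h_0=W^p-\sum_jQ_j^p-\sum_j(P-\mu_j)Q_j,\qquad N(\var)=(W+\var)_+^p-W^p-pW^{p-1}\var .
\]
By \eqref{tail}, $\|h_0\|_\infty+|g|_\infty\le\om(L)$. For $|\var|\le\rho_0$, the function $N$ is pointwise Lipschitz with constant $C\rho_0^{\min\{1,p-1\}}$. Hence the solution map sends the closed set $\{\var\in L^2:\|\var\|_\infty\le\rho_0\}$ into itself and is a contraction in $L^2$. The $L^\infty$ estimate of Lemma \ref{lem:lin} gives the stated bound.
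\end{proof}

Fix a large open ball $B$. Let $X=(x_1,\dots,x_k)\in B^k$ satisfy $|x_i-x_j|>L\de$ for $i\neq j$. If $\de$ is below a threshold independent of $k$, the data $P=V(\de\,\cdot)$, $y_j=x_j/\de$, $\mu_j=V(x_j)$ are $L$-admissible, by uniform continuity. With $v$ from Proposition \ref{prop:red}, define
\[
\Phi_k(X,\de)=J(v),\qquad J(w)=\frac12\int(|\na w|^2+Pw^2)-\frac1{p+1}\int w_+^{p+1},
\]
and put $\Phi_0=0$. The reduced functional for \eqref{K} is
\begin{equation}\label{G}
G(X,t)=t^3\Phi_k(X,\ep t)-\frac{(t^2-a)^2}{4b},\qquad\de=\ep t .
\end{equation}
\emph{If $b=0$, we fix $t=\sqrt a$, drop the last term of \eqref{G}, and omit all statements about varying $t$.}

\begin{lemma}\label{lem:der}
The function $G$ is $C^1$, and
\begin{equation}\label{der}
\na_{x_j}G=\frac{t^3}{\de}M_j\la_j,\qquad\pa_tG=t^2\Big(\int|\na v|^2+O(|\la|_1)\Big)-\frac{t(t^2-a)}b .
\end{equation}
At a critical point of $G$, the function $u(x)=v(x/\de)$ solves \eqref{K}.
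\end{lemma}
\begin{proof}
In terms of $u$, the projected problem reads
\[
-\de^2\De u+Vu-u_+^p=\sum_j\la_j\cdot\na\zeta\Big(\frac{x-x_j}\de\Big),\qquad\int u\,\na\zeta\Big(\frac{x-x_j}\de\Big)=0 .
\]
This system is $C^1$ in $(u,\la,X,\de)$, even though $V$ is only continuous. Its linearization in $(u,\la)$ is invertible by Lemma \ref{lem:lin}. The implicit function theorem and the uniqueness in Proposition \ref{prop:red} show that $(u,\la)\in H^2\times\R^{3k}$ is $C^1$ in $(X,\de)$. Now
\[
\de^3\Phi_k=\frac12\int(\de^2|\na u|^2+Vu^2)-\frac1{p+1}\int u_+^{p+1}.
\]
The derivative of the right side with respect to $u$, in a direction $\dot u$, is $\sum_j\la_j\cdot\int\dot u\,\na\zeta((x-x_j)/\de)$. By differentiating the constraints, we find that this equals $\de^2M_j\la_j$ for $\dot u=\na_{x_j}u$, and $O(\de^2|\la|_1)$ for $\dot u=\pa_\de u$. The explicit dependence on $\de$ contributes $\de\int|\na u|^2=\de^2\int|\na v|^2$. This proves \eqref{der}.

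At a critical point we have $\la=0$ by Lemma \ref{lem:shape}(ii), and then $t^2=a+bt\int|\na v|^2$. So \eqref{S} holds.
\end{proof}

The next lemma measures the energy of one peak, with an error independent of the number of other peaks.

\begin{lemma}\label{lem:one}
Let $L$ be large. Write $X=(X',x_k)$, $d=\min_{j<k}|y_j-y_k|$ (with $d=\infty$ if $k=1$), and
\[
D=\Phi_k(X,\de)-\Phi_{k-1}(X',\de)-e(V(x_k)).
\]
There is $\kappa_L>0$, depending only on $L,p,V_0,V_1$, such that
\[
-\om(d)-o(1)\le D\le o(1),\qquad\text{and}\qquad D\le-\kappa_L+o(1)\quad\text{if }d\le2L .
\]
Here $o(1)\to0$ as $\de\to0$, uniformly in $k$ and $X$.
\end{lemma}
\begin{proof}
Let $(w,\la')$ be the solution associated with $X'$, with $w=0$ if $k=1$, and set $\la_k'=0$. Put
\[
Q=Q_k,\qquad\psi=v-w-Q,\qquad\Theta=\int(w^pQ+wQ^p).
\]
By \eqref{tail} and \eqref{decay}, $\Theta\le\om(d)$ and $\min\{w,Q\}\le\om(L)$. By Lemma \ref{lem:shape}(i), $\Theta\ge c(L)>0$ if $d\le2L$. Also, $(P-\mu_k)Q=o(1)$ in $L^1\cap L^2$.

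The pair $(\psi,\la-\la')$ solves the problem of Lemma \ref{lem:lin} with
\begin{gather*}
f=p\int_0^1(w+Q+s\psi)^{p-1}ds,\qquad h=(w+Q)^p-w^p-Q^p-(P-\mu_k)Q,\\
g_j=-\int Z_jQ\quad(j<k),\qquad g_k=-\int Z_kw .
\end{gather*}
Since $w\ge c$ on $B_1(y_j)$ for $j<k$ and $Q\ge c$ on $B_1(y_k)$, we have $|g|_1\le C\Theta$. For $0\le s_2\le s_1\le C$ we have
\[
\big((s_1+s_2)^p-s_1^p-s_2^p\big)^2\le Cs_1^{2p-2}s_2^2\le Cs_2^{\min\{1,p-1\}}\,s_1^ps_2 .
\]
Hence $\|h\|_2^2+|g|_2^2\le\om(L)\Theta+o(1)$, and $\|\psi\|_{H^1}^2$ obeys the same bound. Since $J'(v)\psi=\sum_j\la_j\cdot g_j$ and $|\la|_\infty\le\om(L)$, Taylor's formula gives
\[
|J(v)-J(w+Q)|\le\om(L)\Theta+o(1).
\]

Next let $I=\int(\na w\cdot\na Q+PwQ)$. The equation for $w$ gives $I=\int w^pQ-\sum_{j<k}\la_j'\cdot g_j$, and the equation for $Q$ gives $I=\int wQ^p+o(1)$. Thus $|I-\Theta/2|\le\om(L)\Theta+o(1)$. Moreover
\[
J(w+Q)=J(w)+e(\mu_k)+I-\frac1{p+1}\int\big((w+Q)^{p+1}-w^{p+1}-Q^{p+1}\big)+o(1).
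\]
The last integral lies between $p\Theta$ and $C\Theta$. For the lower bound, write $(w+Q)^{p+1}=w(w+Q)^p+Q(w+Q)^p$ and use convexity in each term. Since $\frac p{p+1}>\frac12$, for large $L$ we obtain $-C\Theta-o(1)\le D\le-c\Theta+o(1)$. The lemma follows.
\end{proof}

From now on $\rho_0$ and $L$ are fixed, depending only on $p,V_0,V_1$. Put
\[
E(X)=\sum_je(V(x_j)),\qquad g_E(t)=t^3E-\frac{(t^2-a)^2}{4b}.
\]
For $E>0$, the function $g_E$ has exactly one positive critical point, the root of $t^2=a+3bEt$. This point is its strict maximum on $(0,\infty)$, and the maximum value increases strictly with $E$.

\begin{lemma}\label{lem:limit}
Fix $k$. Consider a sequence with $\ep\to0$, $X\to X^*$, $t\to t^*>0$ and $\na_XG$ bounded. Then $|x_i-x_j|/\ep\to\infty$ for $i\ne j$, $v-W\to0$ in $H^1\cap L^\infty$, and
\[
G\to g_{E(X^*)}(t^*),\qquad\pa_tG\to g'_{E(X^*)}(t^*).
\]
If $x_j^*$ is regular, then $\liminf|\na_XG|\ge c_*(t^*)^3|\na V(x_j^*)|$, where $c_*>0$ depends only on $k,p,V_0,V_1$.
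\end{lemma}
\begin{proof}
By \eqref{der}, $\la=O(\de)$. By \eqref{decay}, $v(\cdot+y_i)$ subconverges in $C^1_{\rm loc}$ to a positive $H^1$ solution $w$ of $-\De w+V(x_i^*)w=w^p$. This is a translate of a ground state, so $\{w>\tau\}$ is connected. If $y_j-y_i$ had a finite limit for some $j\neq i$, Lemma \ref{lem:shape}(i) would give $w>\tau$ at $0$ and at that limit, and $w\le\tau/2$ on the sphere $\pa B_{R_0}$ which separates them. Hence $|y_i-y_j|\to\infty$.

The data are therefore $L'$-admissible with $L'\to\infty$, and Proposition \ref{prop:red} gives $\|v-W\|_\infty\to0$. Convergence in $H^1$ follows from local $C^1$ convergence and \eqref{decay}. Thus $\Phi_k\to E(X^*)$ and $\int|\na v|^2\to3E(X^*)$, which gives the two limits. The last claim follows from Lemma \ref{lem:poh} and \eqref{der}.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
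Put $E_0=\sum_je(c^j)$ and $G_0=g_{E_0}(t_0)=\max_{t>0}g_{E_0}$. Fix a small $r>0$. Let $\widetilde V$ be as in the definition of stability, with $s$ to be chosen, and form $G$ with the potential $\widetilde V$. The function $E(X)$ will always refer to $V$. The constants chosen below do not depend on $\widetilde V$, but the threshold for $\ep$ may.

\emph{Step 1: the domain.} Choose $0\ne\alpha_i\in C_{q_i}(V,K_i)$, and put
\[
4\kappa_0=\min\big\{(t_0/2)^3\kappa_L,\ G_0-g_{E_0}(t_0/2),\ G_0-g_{E_0}(2t_0)\big\}.
\]
Take disjoint open neighborhoods $\Omega_i$ of the $K_i$, within distance $r/2$ of them, so small that
\begin{itemize}
\item the component of $\alpha_i$ on $\Omega_i$ is nonzero;
\item $8t_0^3|E(X)-E_0|\le\kappa_0$ on $\Omega:=\prod_j\Omega^j$;
\item $V>c_i$ on $\Omega_i\setminus K_i$ if $K_i$ is of type (a).
\end{itemize}
We next choose open neighborhoods $U_i\Subset\Omega_i$ of $K_i$ and $\varrho>0$ such that the shells $S_i=\{\dist(\cdot,\pa U_i)\le\varrho\}$ lie in $\Omega_i\setminus K_i$.

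Do this first for the sets of type (a). There is then $\gamma>0$ such that $e(V)\ge e(c_i)+3\gamma$ on their shells. (If there are no such sets, take $\gamma=1$.) For the remaining sets, use (V2)(b) and decrease $\varrho$, so that $S_i$ consists of regular points and $e(V)\ge e(c_i)-\gamma/k$ on $U_i\cup S_i$. Define the compact set
\[
\mathcal N=\big\{(X,t):\ x_j\in U^j\cup S^j,\ \ t_0/2\le t\le2t_0,\ \ |x_i-x_j|\ge2L\ep t\ \ (i\ne j)\big\}.
\]
Applying Lemma \ref{lem:one} $k$ times gives
\begin{equation}\label{upper}
G(X,t)\le g_{E_0}(t)+t^3\big(E(X)-E_0\big)+Cs+o(1)\quad\text{on }\mathcal N .
\end{equation}
If some pair is at distance $2L\ep t$, we may remove one of its points first, and subtract $t^3\kappa_L$ on the right. Hence, for small $s$ and $\ep$,
\begin{equation}\label{wall}
G\le G_0-2\kappa_0\quad\text{on }\mathcal N,\text{ if }t\in\{t_0/2,2t_0\}\text{ or some }|x_i-x_j|=2L\ep t .
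\end{equation}

\emph{Step 2: an estimate on the shells.} Choose $\kappa>0$ so small that $3\kappa\le c_*(t_0/2)^3|\na V|$ on the shells of type (b), and
\[
3\kappa\le|g_E(t)-G_0|+|g_E'(t)|\quad\text{for }E_0+\gamma\le E\le ke(V_1),\ \ t_0/2\le t\le2t_0 .
\]
This is possible by compactness, because the only critical value of $g_E$ exceeds $G_0$ when $E>E_0$. We claim that, for small $s$ and then small $\ep$,
\begin{equation}\label{shell}
|G-G_0|+|\na G|\ge2\kappa\quad\text{on }\mathcal N,\text{ if some }x_j\in S^j .
\end{equation}
Otherwise we apply Lemma \ref{lem:limit}, with the potential $\widetilde V$, to a sequence violating \eqref{shell}. Its limit has $x_j^*\in S^j$ for some $j$. If this shell is of type (b), then $\widetilde V=V$ near $x_j^*$, and $\liminf|\na G|\ge3\kappa$. If it is of type (a), then
\[
\sum_le(\widetilde V(x_l^*))\ge E_0+3\gamma-\gamma-Cs\ge E_0+\gamma,
\]
and $\liminf(|G-G_0|+|\pa_tG|)\ge3\kappa$. Both cases are contradictory.

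\emph{Step 3: a nontrivial cycle.} Let $s_0>0$ be given by Lemma \ref{lem:cycles} for all the pairs $\alpha_i,U_i$. Choose $\eta>0$ with
\[
\eta<\min\{\kappa_0,\kappa,\kappa\varrho/4\},\qquad3\eta\le t_0^3\big(e(c_i+s_0)-e(c_i)\big)\quad(1\le i\le n).
\]
Now fix $s$ so small that the previous steps apply and all the terms $Cs$ in this proof are less than $\eta/2$.

By (V3) and Lemma \ref{lem:cycles}, there are chains $\Gamma^1,\dots,\Gamma^k$ with pairwise disjoint supports, such that $\Gamma^j$ represents $\alpha^j$ on $U^j$. The chain $\Gamma^j$ lies in $U^j\cap\{V>c^j-s\}$, and its boundary lies in $\{V>c^j+s_0\}$. Let $\Gamma=\Gamma^1\times\dots\times\Gamma^k$ and
\[
\Omega^+=\{X\in\Omega:\ V(x_j)>c^j\text{ for some }j\}.
\]
The K\"unneth formula for open pairs over $\Q$ gives
\begin{equation}\label{kun}
[\Gamma]\ne0\quad\text{in }H_*(\Omega,\Omega^+;\Q).
\end{equation}
On the support of $\Gamma$, the distances $|x_i-x_j|$ are bounded below independently of $\ep$. Lemma \ref{lem:one} therefore gives $G(X,t_0)\ge g_{E(X)}(t_0)-Cs-o(1)$ there. So, for small $\ep$,
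\begin{equation}\label{link}
G(\cdot,t_0)>G_0-\eta\quad\text{on }\Gamma,\qquad G(\cdot,t_0)>G_0+\eta\quad\text{on }\pa\Gamma .
\end{equation}

\emph{Step 4: deformation.} Suppose that $G$ has no critical point in the compact set $\mathcal N\cap\{|G-G_0|\le\eta\}$. Near this set, choose a smooth vector field $Y$ with $|Y|\le1$ and $\na G\cdot Y\ge|\na G|/2$. For $X$ in the support of $\Gamma$, follow $Y$ from $(X,t_0)$ until $G$ reaches $G_0+\eta$. Points at which $G\ge G_0+\eta$ initially are not moved.

The trajectory stays in the interior of $\mathcal N$. Indeed, by \eqref{link} it cannot reach the part of the boundary described in \eqref{wall}. To reach the remaining part, some $x_j$ would have to travel from $U^j$ to distance $\varrho$ from $U^j$, and would spend time at least $\varrho$ in $S^j$. During that time $|\na G|\ge\kappa$ by \eqref{shell}, so $G$ would increase by at least $\kappa\varrho/2>2\eta$, which is impossible.

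Hence the level $G_0+\eta$ is reached in bounded time, and this time depends continuously on $X$, since $\na G\cdot Y>0$. By \eqref{upper}, every point of $\mathcal N$ with $G\ge G_0+\eta$ has $E(X)>E_0$, and so $X\in\Omega^+$. Projecting to the $X$ variables, we have deformed $\Gamma$ inside $\Omega$ into $\Omega^+$, keeping $\pa\Gamma$ fixed. This contradicts \eqref{kun}.

\emph{Step 5: conclusion.} For every small $\ep$ we have found a critical point of $G$ in $\mathcal N$, and so a solution. By Lemma \ref{lem:limit}, the points $x_j$ separate at scale $\ep$ and $\|v-W\|_\infty\to0$. Hence $u_\ep$ has a local maximum point $x_\ep^j=x_j+o(\ep)$ for each $j$. Together with \eqref{decay}, this shows that $u_\ep$ is a $k$-peak family, and stability is proved.

Finally, take $\widetilde V=V$ and let $r=r(\ep)\to0$ sufficiently slowly. The function $G$ does not depend on $r$. Lemma \ref{lem:limit} now applies with $E(X^*)=E_0$ and $g'_{E_0}(t^*)=0$. Thus $t\to t_0$, and \eqref{profile} follows from $\|v-W\|_{H^1}\to0$.
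\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Isolated critical points satisfy (V2)(b). In both parts the stated conditions imply (V3), so sufficiency follows from Theorem \ref{thm:exist}. Necessity in (2) is Proposition \ref{prop:min}.

For necessity in (1), suppose that the condition fails at $\xi_1$. Take $r$ so small that $V$ is smooth on $B_{2r}(\xi_1)$ and has no other critical point there. For any $s<r$, let $\widetilde V$ be given by Lemma \ref{lem:cancel}. By Proposition \ref{prop:form}, the points of a $k$-peak family for $\widetilde V$ that lie in $B_r(\xi_1)$ can accumulate only at critical points of $\widetilde V$. If all critical groups of $\xi_1$ vanish, there is no such point. If $\xi_1$ is a local minimum and $m_1\ge2$, the only such point is a nondegenerate minimum, and Proposition \ref{prop:min} applies. In both cases the pattern is not stable.
\end{proof}

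\begin{proof}[Proof of Theorem \ref{thm:number}]
Part (1) is Proposition \ref{prop:upper}. For (2), choose an open set $\Lambda'\Subset\Lambda$ with $M:=\max_{\bar\Lambda'}V>M':=\max_{\pa\Lambda'}V$. Put $\gamma=\min\{\kappa_L,e(M)-e(M')\}$. Choose a ball $B'\subset\Lambda'$ on which $e(V)\ge e(M)-\gamma/4$. Choose $R>2L$ such that $\om(d)\le\gamma/4$ in Lemma \ref{lem:one} for $d\ge R$.

By \eqref{decay} and \eqref{tail}, $\int|\na v|^2\le C_0k$. Put $t_1=\sqrt a+2bC_0k$. If $c$ is small, the hypothesis ensures, for all $\de\le\ep t_1$, that
\begin{itemize}
\item $k|B_{R\de}|<|B'|$;
\item Section \ref{sec:red} applies, and the terms $o(1)$ in Lemma \ref{lem:one} are at most $\gamma/8$.
\end{itemize}
By the first property, given any $k-1$ points, some point of $B'$ is at distance at least $R\de$ from all of them. So the compact set
\[
\big\{(X,t):\ X\in(\bar\Lambda')^k,\ \ \sqrt a\le t\le t_1,\ \ |x_i-x_j|\ge2L\ep t\ \ (i\ne j)\big\}
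\]
is nonempty. Let $(X,t)$ maximize $G$ on it, and put $\de=\ep t$.

Suppose that some point, say $x_k$, lies on $\pa\Lambda'$ or is at distance $2L\de$ from another point. Lemma \ref{lem:one} gives
\[
\Phi_k(X,\de)\le\Phi_{k-1}(X',\de)+e(M)-\tfrac78\gamma .
\]
Replace $x_k$ by a point $\hat x\in B'$ at distance at least $R\de$ from the others. The same lemma gives
\[
\Phi_k((X',\hat x),\de)\ge\Phi_{k-1}(X',\de)+e(M)-\tfrac58\gamma,
\]
contrary to maximality. Hence no constraint on $X$ is active, $\na_XG=0$ and $\la=0$.

By \eqref{der}, $\pa_tG=\frac tb\big(a+bt\int|\na v|^2-t^2\big)$ at this point. This is positive if $t=\sqrt a$ and negative if $t=t_1$. So $t$ is interior as well, and $(X,t)$ is a critical point of $G$. By Lemma \ref{lem:shape}(iii), the resulting solution has exactly $k$ peaks. They lie in the balls $B_{R_0\de}(x_j)$, which are contained in $\Lambda$ if $c$ is small.
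\end{proof}

\appendix
\section{Two topological lemmas}

Homology has rational coefficients unless stated otherwise.

\begin{lemma}\label{lem:cycles}
Let $V$ be continuous and equal to $c$ on a compact set $K$. Let $\alpha\in C_q(V,K)$, and let $U$ be an open neighborhood of $K$. There is $s_0>0$ such that, for every $s>0$, the class $\alpha_U$ is represented by a chain in $O=U\cap\{V>c-s\}$ with boundary in $O'=U\cap\{V>c+s_0\}$. If $q\ge1$, there are arbitrarily many such chains with pairwise disjoint supports.
\end{lemma}
\begin{proof}
Let $z_0$ represent $\alpha_U$. By compactness, $\pa z_0$ lies in $\{V>c+s_0\}$ for some $s_0>0$. Given $s$, let $z_1$ represent $\alpha_O$. By compatibility, $z_0-z_1=\pa w+z_2$, with $w$ in $U$ and $z_2$ in $U\cap\{V>c\}\subset O$. The chain $z=z_1+z_2$ lies in $O$, represents $\alpha_U$, and has boundary $\pa z_0$.

It remains to find disjoint representatives of $[z]\in H_{3-q}(O,O')$. If $q=2$ or $3$, take $z$ to be a combination of segments or of points. Small generic translates of it are homologous to it and pairwise disjoint, since $1+1<3$.

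Let $q=1$. After multiplying by an integer, we may assume that $z$ is integral. Choose compact smooth three-dimensional submanifolds $N'\subset O'$ and $N\subset O$ such that $\pa z$ lies in the interior of $N'$, and $z$ and $N'$ lie in the interior of $N$. Put $T=N\setminus\operatorname{int}N'$. Excision and Lefschetz duality give
\[
H_2(N,N';\mathbb Z)\cong H_2(T,\pa N';\mathbb Z)\cong H^1(T,\pa N;\mathbb Z).
\]
So $[z]$ is dual to a smooth map $\vartheta:T\to S^1$ which equals $1$ near $\pa N$. Consider the values, other than $1$, that are regular for both $\vartheta$ and $\vartheta|_{\pa N'}$. Their preimages are pairwise disjoint compact oriented surfaces with boundary in $\pa N'$, and each of them represents $[z]$.
\end{proof}

Now let $V$ be smooth near an isolated critical point $\xi$, with $V(\xi)=c$. We recall some standard facts of local Morse theory \cite{GM,Ch}. The point $\xi$ has arbitrarily small compact connected neighborhoods $N$, called \emph{blocks}, which are manifolds with corners. The boundary of a block consists of the surfaces $N^\pm=N\cap\{V=c\pm h\}$, for some $h>0$, and of gradient lines joining $\pa N^-$ to $\pa N^+$. The groups $H_*(N,N^-)$ and $H_*(N,N^+)$ are the usual critical groups of $V$ and of $-V$ at $\xi$.

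The gradient flow retracts $N\cap\{V>c\}$ onto $N^+$, and inclusions of blocks induce isomorphisms of the groups $H_*(N,N\cap\{V>c\})$. With Lefschetz duality, this gives
\begin{equation}\label{dual}
C_q(V,\{\xi\})\cong H_{3-q}(N,N^+)\cong H^q(N,N^-).
\end{equation}
So our groups agree with the usual ones. Also, $C_0\ne0$ exactly when $N^-$ is empty, that is, when $\xi$ is a local minimum.

The last lemma is an application of classical three-dimensional topology; see \cite{HP} for related results on the local structure of such critical points. We use that a smooth $2$-sphere in $\R^3$ bounds a smooth ball (Alexander's theorem, \cite[Theorem 1.1]{Ha}), and that every diffeomorphism of $S^2$ extends to the ball \cite{Sm}.

\begin{lemma}\label{lem:cancel}
Let $V$ be smooth on $B_{2s}(\xi)$, with $\xi$ as its only critical point there. In each of the following cases there is $\widetilde V$, smooth on this ball, with $|\widetilde V-V|\le s$ and $\widetilde V=V$ outside $B_s(\xi)$, which has the stated property.

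(1) If $\xi$ is a local minimum, the only critical point of $\widetilde V$ in $B_{2s}(\xi)$ is a nondegenerate minimum.

(2) If all the groups $C_q(V,\{\xi\})$ vanish, $\widetilde V$ has no critical point in $B_{2s}(\xi)$.
\end{lemma}
\begin{proof}
All blocks below lie in $B_s(\xi)$ and have $2h\le s$.

(1) A block $N$ is a component of $\{V\le c+h\}$, and the gradient flow contracts it to $\xi$. So $\pa N$ is a sphere, and there is a diffeomorphism $\Psi$ of $N$ onto the closed unit ball. By uniqueness of collars we may assume that $V=c+h|\Psi|^2$ near $\pa N$. Set $\widetilde V=c+h|\Psi|^2$ on $N$.

(2) By \eqref{dual}, the inclusions $N^\pm\to N$ induce isomorphisms in homology for every block. In particular $N^\pm$ are connected and nonempty. Take blocks $N_1,N_2,N_3$ such that $N_l$ lies in a ball contained in the interior of $N_{l+1}$, for $l=1,2$. The downward flow embeds $N_l^-$ into $N_{l+1}^-$. Inside $N_{l+1}$ this embedding is homotopic to the inclusion, which factors through a ball. Hence it induces zero on $H_1$ and $H_2$.

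For $l=2$, this shows that the orientable surface $N_2^-$ is not closed and has zero intersection form. So we may regard it as a planar domain. For $l=1$, it shows that the outer boundary circle of the image of $N_1^-$ is null-homologous in $N_2^-$. This circle therefore bounds a disc $D\subset N_2^-$ which contains that image.

Every gradient line that rises to $\xi$ passes through the interior of $N_1^-$. So the part of $N_2$ above $N_2^-\setminus\operatorname{int}D$ is a product. The closure of its complement in $N_2$ is a block $N$ with $N^-=D$. Then $N$ and $N^+$ are acyclic, so $N^+$ is also a disc.

The flow, together with a diffeomorphism $N^+\to D$ matching it near $\pa N^+$, identifies a neighborhood of $\pa N$ in $N$ with a neighborhood of the boundary in $D\times[c-h,c+h]$. Under this identification $V$ is the last coordinate. Apply the two theorems quoted above to a smooth sphere parallel to the boundary. After the neighborhood is shrunk, the identification extends to a diffeomorphism $N\to D\times[c-h,c+h]$. Let $\widetilde V$ be its last coordinate on $N$.
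\end{proof}

\end{document}
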